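\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Fix}{\operatorname{Fix}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title{Pseudo-hyperovals with large stabilisers or few orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cO$ be a pseudo-hyperoval of $\PG(3n-1,2^f)$, let $q=2^{nf}$, and let $G$ stabilise $\cO$. Bamberg, Glasby, Popiel and Praeger showed that if $G$ is irreducible and transitive, then $\cO$ is elementary and $nf\le 4$. We extend both conclusions to groups that need be neither irreducible nor transitive. For large $q$, if $G$ preserves no subspace of size $q$ or $q^2$ and no decomposition into three subspaces of size $q$, then $|G|\ge q^{5/6+\varepsilon}$ forces $\cO$ to be elementary. For irreducible $G$ the exponent $5/6$ drops to $3/4$. If $G$ has $k$ orbits on $\cO$, all of length at least four, then $nf=O(64^k)$. We apply these results to generalised quadrangles with a point-regular abelian group.
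\end{abstract}

\maketitle

\section{Introduction and results}

A {\em generalised quadrangle} of order $(s,t)$ is a partial linear space, with $s+1$ points per line and $t+1$ lines per point, in which a point off a line is collinear with exactly one point of that line. It is {\em thick} if $s,t\ge 2$. Burness, Feng and Lu~\cite{BFL} have shown that a finite thick generalised quadrangle is classical if it has a flag-transitive group that is primitive on both points and lines. The known non-classical flag-transitive examples admit, up to duality, an abelian group acting regularly on points. By a theorem of De Winter and K.~Thas~\cite{DT}, every finite thick generalised quadrangle with such a group comes from a pseudo-hyperoval.

A {\em pseudo-hyperoval} $\cO$ of $\PG(3n-1,2^f)$ consists of $2^{nf}+2$ subspaces of projective dimension $n-1$, every three of which span. We work over $\F_2$ and write
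\[
m=nf,\qquad q=2^m,\qquad V=\F_2^{3m}.
\]
Thus $\cO$ is a set of $q+2$ vector subspaces of dimension $m$, and we call $q$ its {\em order}. It is {\em elementary} if its elements are subspaces over a subfield of $\operatorname{End}(V)$ of order $q$, that is, if it is obtained from a hyperoval of $\PG(2,q)$ by field reduction. An {\em automorphism group} of $\cO$ is a subgroup of $\GL(V)$ stabilising $\cO$. A collineation group of $\PG(3n-1,2^f)$ is replaced by its full preimage in $\Gamma\mathrm{L}(3n,2^f)\le\GL(V)$, which has the same orbits and the same invariant subspaces. All logarithms are to base $2$, and all implied constants are absolute.

Every known pseudo-hyperoval is elementary. Rottey and Van de Voorde~\cite{RV} and J.~A.~Thas~\cite{Thas} give sufficient conditions in terms of projections, and Monzillo, Penttila and Siciliano~\cite{MPS} treat small orders. Bamberg and Penttila~\cite{BP} determine the pseudo-ovals with an insoluble transitive group. The result closest to ours is due to Bamberg, Glasby, Popiel and Praeger~\cite[Theorem 1.4]{BGPP}: a pseudo-hyperoval with an irreducible transitive automorphism group has $m\le 4$, and comes from the regular hyperoval of $\PG(2,2)$ or $\PG(2,4)$ or from the Lunelli--Sce hyperoval of $\PG(2,16)$. For hyperovals in projective planes, intransitive groups have been studied by Bonisoli and Korchm\'aros~\cite{BK} and by Bayens, Cherowitzo and Penttila~\cite{BCP}.

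Our purpose is to treat intransitive groups of pseudo-hyperovals. The method of~\cite{BGPP} starts from a primitive prime divisor of $2^{2m-2}-1$ dividing the group order, and this need not exist once there are two orbits. We replace it by a statement in the style of Jordan's theorem. Call an orbit on $\cO$ {\em short} if it has length at most three.

\begin{proposition}\label{jordan}
An automorphism group $G$ of $\cO$ with no short orbit has an abelian normal subgroup $A$, of order coprime to $30$, with $\log|G:A|=O(m^{5/6})$.
\end{proposition}

This is proved in Section~\ref{secJordan}, using the geometry of Section~\ref{secFix} and the classification of finite simple groups. Now define a {\em triangle} to be a set of three $m$-dimensional subspaces with sum $V$. The hypothesis of our main theorem is the analogue of fixing no point, line or triangle of a plane.

\begin{theorem}\label{main}
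Let $\varepsilon>0$, and let $q$ be sufficiently large in terms of $\varepsilon$. Let $G$ be an automorphism group of $\cO$ that preserves no subspace of dimension $m$ or $2m$ and no triangle. Put $\theta=3/4$ if $G$ is irreducible, and $\theta=5/6$ otherwise.
\begin{enumerate}[{\rm (i)}]
\item If $|G|\ge q^{\theta+\varepsilon}$, then $\cO$ is elementary.
\item Every $G$-orbit on $\cO$ has length less than $q^{\theta+\varepsilon}$. In particular, $G$ has more than $q^{1-\theta-\varepsilon}$ orbits.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} is proved in Section~\ref{secMain}. When there are very few orbits, the invariant configuration can be found inside $\cO$. This gives the following extension of the bound $nf\le 4$, proved in Section~\ref{secFew}.

\begin{theorem}\label{few}
There is an absolute constant $C$ with the following property. If an automorphism group of a pseudo-hyperoval of $\PG(3n-1,2^f)$ has $k$ orbits on it, none of them short, then $nf\le C\cdot 64^k$.
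\end{theorem}

For example, apart from finitely many exceptions, a group with two orbits has orbit lengths $(1,q+1)$, $(2,q)$ or $(3,q-1)$, and an irreducible one has orbit lengths $(3,q-1)$. For $k=1$ our lemmas recover the exact bound of~\cite{BGPP}; see Remark~\ref{one}.

\begin{remark}
Short orbits have to be excluded, because for every $q$ a regular hyperoval has a group with orbit lengths $1$ and $q+1$. Triangles also occur. If $j^2-j+1\equiv 0\pmod{q-1}$, then a hyperoval
\[
\{(1,x,x^j):x\in\F_q\}\cup\{(0,1,0),(0,0,1)\}
\]
is invariant under the scalars, the matrices $\operatorname{diag}(1,x,x^j)$ with $x\ne0$, and the cyclic shift of coordinates. These generate a group with orbit lengths $3$ and $q-1$. Segre's hyperoval with $(q,j)=(32,6)$ is an example, and there the group is irreducible. We do not classify the pseudo-hyperovals whose groups have short orbits, and we do not claim that $\theta$ or the bound $C\cdot64^k$ is optimal.
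\end{remark}

Finally, in Section~\ref{secCor} we return to generalised quadrangles. As usual, $T_2^*(\mathcal H)$ denotes the linear representation of a hyperoval $\mathcal H$, and a {\em spread} of a generalised quadrangle is a set of lines partitioning its points.

\begin{corollary}\label{gq}
Let $\cQ$ be a finite thick generalised quadrangle of order $(s,t)$. Let $H$ be an automorphism group of $\cQ$ with a point-regular abelian normal subgroup and with $k$ orbits on lines.
\begin{enumerate}[{\rm (i)}]
\item Either $\log(s+1)\le C\cdot 64^k$, or some $H$-orbit on lines is a union of at most three spreads.
\item Suppose that $H$ is point-primitive and is not contained in $S_{s+1}\wr S_3$ in product action. Let $s$ be sufficiently large in terms of $\varepsilon>0$. Then $k>(s+1)^{1/4-\varepsilon}$. If a point stabiliser has order at least $(s+1)^{3/4+\varepsilon}$, then $\cQ\cong T_2^*(\mathcal H)$ for a hyperoval $\mathcal H$ of $\PG(2,s+1)$.
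\end{enumerate}
\end{corollary}

\section{Fixed elements}\label{secFix}

Throughout, $G$ is an automorphism group of $\cO$. For $H\le G$, let $\Fix(H)$ be the set of elements of $\cO$ fixed by $H$, let $C_V(H)$ be the space of fixed vectors, and let $[V,H]$ be the span of the vectors $v+v^h$ with $v\in V$ and $h\in H$. We call $H$ {\em fixed-point-free} if $C_V(h)=0$ for all $1\ne h\in H$.

For $U\in\cO$, the other $q+1$ elements of $\cO$ map injectively into $V/U$, and their images partition its nonzero vectors. The same projection shows that a family of $d$-dimensional subspaces of $\F_2^{3d}$, every three of which span, has at most $2^d+2$ members. Note also that a hyperplane of $V$ contains at most two elements of $\cO$.

\begin{lemma}\label{basic}
Let $H\le G$.
\begin{enumerate}[{\rm (i)}]
\item If $H$ has an orbit of length at least three on $\cO$, then $\dim[V,H]\ge 2m$.
\item If $|\Fix(H)|\ge 4$, then $V\cong U\oplus U\oplus U$ as $H$-modules for every $U\in\Fix(H)$. If also $C_V(H)\ne0$, then
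\[
\cO_H=\{C_U(H):U\in\Fix(H)\}
\]
is a pseudo-hyperoval in $C_V(H)$.
\item If $1\ne g\in G$ has odd order, then $\dim C_V(g)\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $U$ lies in such an orbit, then $U+[V,H]$ contains the whole orbit, and so equals $V$.

(ii) For distinct $U_1,\dots,U_4\in\Fix(H)$ we have $U_1\cong V/(U_3+U_4)\cong U_2$. So all fixed elements are isomorphic, and $V$ is the direct sum of any three of them. Suppose that $d=\dim C_U(H)>0$. Then $V/U_1$ has $2^{2d}-1$ nonzero fixed vectors. Each lies in the image of a fixed element, and each of these $|\Fix(H)|-1$ images contains $2^d-1$ of them. Hence $|\Fix(H)|=2^d+2$.

(iii) If $g$ moves an element of $\cO$, apply (i) and $V=C_V(g)\oplus[V,g]$. If $g$ fixes every element and $C_V(g)\ne0$, then (ii) gives $d=m$, and so $g=1$.
\end{proof}

For distinct $U_1,U_2\in\cO$, let $E(U_1,U_2)$ be the subgroup of $G$ fixing every vector of $U_1+U_2$. The next lemma is a version of Baer's dichotomy for involutions of projective planes.

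\begin{lemma}\label{invol}
\begin{enumerate}[{\rm (i)}]
\item $E(U_1,U_2)$ is semiregular on $\cO\setminus\{U_1,U_2\}$. In particular, its order divides $q$.
\item Let $g\in G\setminus E(U_1,U_2)$ be an involution fixing $U_1$ and $U_2$. Then $g$ fixes exactly $\sqrt q+2$ elements of $\cO$, and $C_V(g)=[V,g]$ has dimension $3m/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $g\in E(U_1,U_2)$ fixes a third element $U_3$, then $g$ is trivial on $V/U_3$, and so fixes every element of $\cO$. Now $g=1$ by Lemma~\ref{basic}(ii).

(ii) The fixed space of $g$ on $V/U_1$ has dimension at least $m$. If $g$ fixes no third element, then this space is the image of $U_2$. Thus $g$ is trivial on $U_2$, and likewise on $U_1$, a contradiction. By parity $g$ therefore fixes at least four elements, and Lemma~\ref{basic}(ii) applies with $m/2\le d<m$. The image in $V/U_1$ of an element moved by $g$ meets the $2d$-dimensional fixed space trivially, so $d=m/2$. Finally, $[V,g]\le C_V(g)$, and the dimensions of these two spaces add up to $3m$.
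\end{proof}

\begin{lemma}\label{baer}
Let $X\le G$ be an elementary abelian $2$-group that fixes $U_1$ and $U_2$ and is faithful on $U_1+U_2$. Then $|X|\le m$.
\end{lemma}

\begin{proof}
Let $1\ne g\in X$. Then $X$ acts on the pseudo-hyperoval $\cO_{\langle g\rangle}$, which has order $u=\sqrt q$. By induction on $m$, it is enough to show that $X/\langle g\rangle$ is faithful on $C_{U_1}(g)+C_{U_2}(g)$. Suppose that $h\in X\setminus\langle g\rangle$ is trivial on this space, and put $Y=\langle g,h\rangle$. Lemma~\ref{invol}(ii) applies to all three involutions of $Y$.

Assume first that $Y$ fixes a third element of $\cO$. By Lemma~\ref{invol}(i) applied to $\cO_{\langle g\rangle}$, the element $h$ is trivial on $C_V(g)$. The three involutions therefore have the same fixed space, which equals $[V,Y]$ and has dimension $3m/2$. Each of them fixes precisely those elements of $\cO$ that meet this space nontrivially. So $Y$ has an orbit of length four, contrary to Lemma~\ref{basic}(i).

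Hence $\Fix(Y)=\{U_1,U_2\}$. Projection from $U_1$ shows that $C_V(Y)\le U_1+U_2$, so $\dim C_V(Y)=m$. The map $v\mapsto v+v^g$ induces an isomorphism $V/[V,g]\to C_V(g)$ commuting with $h$. Thus $\dim V/[V,Y]=m$, and exactly $u^2-1$ hyperplanes contain $[V,Y]$.

Each involution $y\in Y$ fixes $u$ elements other than $U_1$ and $U_2$, and altogether these form $3u/2$ orbits of $Y$ of length two. If $U$ is such an element, then $U\cap[V,Y]$ contains the $(m/2)$-dimensional space $[U,y]$. So at least $u-1$ hyperplanes contain $U+[V,Y]$, and each of them contains both members of the orbit of $U$. Since the $2$-group $Y$ fixes a hyperplane of $V/(U_1+U_2)$, some hyperplane contains $U_1+U_2+[V,Y]$. No hyperplane has been counted twice, as none contains three elements of $\cO$. Therefore
\[
\tfrac32u(u-1)+1\le u^2-1 .
\]
This says that $u^2-3u+4\le 0$, which is false.
\end{proof}

\begin{lemma}\label{axes}
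If $G$ has no short orbit, then $|E(U_1,U_2)|\le 4$ for all distinct $U_1,U_2\in\cO$.
\end{lemma}

\begin{proof}
Consider the $G$-invariant family of pairs $\{U_1,U_2\}$ with $|E(U_1,U_2)|\ge 8$, and suppose that it is nonempty. Then $q\ge 8$. If every two of the pairs meet, then either they cover at most three elements or they have a unique common element, and $G$ has a short orbit. So the family contains disjoint pairs $\{U_1,U_2\}$ and $\{U_3,U_4\}$.

The space $X=(U_1+U_2)\cap(U_3+U_4)$ has dimension $m$ and meets every element of $\cO$ trivially. Let $H$ be its pointwise stabiliser in $G$, and let $1\ne y\in H$ have odd order. Then $C_V(y)=X$ by Lemma~\ref{basic}(iii). If $y$ fixed some $U\in\cO$, then it would fix a nonzero vector of $V/U$, and hence a nonzero vector of another element of $\cO$. This is impossible. So an odd-order subgroup of $H$ is semiregular both on $\cO$ and on the nonzero vectors of $V/X$, and its order divides $\gcd(q+2,q^2-1)$, which divides $3$.

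A Sylow $2$-subgroup of $H$ therefore has index at most $3$, and its core $S$ satisfies $H/S\le S_3$. As $q+2\equiv2\pmod 4$, there exists $U\in\cO$ with $|S:S_U|\le2$. Then $S_U$ meets each of $E(U_1,U_2)$ and $E(U_3,U_4)$ in a subgroup of index at most $4$, which is nontrivial. By Lemma~\ref{invol}(i), $U$ belongs to both pairs, a contradiction.
\end{proof}

\section{Proof of Proposition~\ref{jordan}}\label{secJordan}

In this section $G$ has no short orbit. We may assume that $m\ge2$, and we put $L=\log(3m)$. For a prime $r$, write $a_r$ for the $r$-part of an integer $a$.

\begin{lemma}\label{sylow}
For every prime $r$ we have $\log|G|_r=O((r+L)^3)$.
\end{lemma}

\begin{proof}
Let $R$ be a Sylow $r$-subgroup of $G$, let $\eta$ be its exponent, and let $\rho$ be the largest rank of an elementary abelian subgroup $X\le R$. A maximal abelian normal subgroup $M$ of $R$ is self-centralising and is generated by $\rho$ elements. Hence $|R|\le|M|^{1+\rho}\le\eta^{\rho(\rho+1)}$, and it suffices to show that $\log\eta$ and $\rho$ are $O(r+L)$.

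Let $r=2$. Then $\eta<6m$, by the Jordan normal form. Since $q+2\equiv2\pmod4$, a subgroup of index at most two in $X$ fixes an element of $\cO$, and therefore two. Lemmas~\ref{baer} and~\ref{axes} give $|X|\le 8m$.

Let $r$ be odd. Lifting the exponent gives $(2^j-1)_r\le j2^r$ for all $j\ge 1$. An element of order $\eta$ has an eigenvalue of order $\eta$ in some $\F_{2^j}$ with $j\le 3m$, so $\eta\le 3m2^r$. The number of ordered quadruples of distinct elements of $\cO$ has $r$-part at most
\[
(2^{2m-2}-1)_r\,(2^{2m}-1)_r\le(2m2^r)^2 .
\]
So $X$ has a subgroup $Y$ of index at most $(2m2^r)^2$ that fixes four elements.

We finish by showing, by induction on $m$, that such a group $Y$ has rank at most $1+\log_3m$. If $Y$ is not cyclic, then it is not fixed-point-free. Choose $1\ne y\in Y$ with $W=C_V(y)$ maximal, so that $W\ne0$. The kernel $Y_1$ of $Y$ on $W$ is fixed-point-free on $V/W$, and so is cyclic. The quotient $Y/Y_1$ is an automorphism group of $\cO_{\langle y\rangle}$ fixing four elements. By Lemma~\ref{basic}(iii) the elements of $\cO_{\langle y\rangle}$ have dimension at most $m/3$, and the claim follows.
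\end{proof}

Large primes are handled by a standard induction on the degree.

\begin{lemma}\label{soluble}
Let $y\ge2$ be an integer, let $d\le3m$, and let $X\le\GL(d,\overline{\F}_2)$ be a finite soluble group whose order has no prime divisor less than or equal to $y$. Then $X$ has an abelian subgroup $B$ with $\log|X:B|\le 6L^2(d-1)/y$.
\end{lemma}

\begin{proof}
We may assume that $d>1$. If $X$ is reducible, then it is completely reducible. We apply induction to the summands and intersect the preimages of the resulting abelian subgroups.

Suppose that $X$ is irreducible and imprimitive. Choose a system of $b>1$ blocks that $X$ permutes primitively. Then $b>y$, and the induced group is affine, so its order is at most $b^{1+\log b}\le2^{2L^2}$. Applying induction to the kernel on each block gives
\[
\log|X:B|\le 2L^2+6L^2(d-b)/y\le 6L^2(d-1)/y .
\]

Finally, suppose that $X$ is primitive, with centre $Z$ and Fitting subgroup $F$. Then $|F:Z|\le d^2$ and $X/F$ acts faithfully on $F/Z$ (see \cite[Chapter I]{MW}). So $\log|X:Z|\le 2L+4L^2\le 6L^2$. Since $d$ divides $|X|$, we have $d-1\ge y$, and we take $B=Z$.
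\end{proof}

\begin{proof}[Proof of Proposition~\ref{jordan}]
Let $S$ be the soluble radical of $G$, and let $T_1\times\dots\times T_t$ be the socle of $G/S$, with the $T_i$ simple. Lemma~\ref{sylow} gives $\log|G|_2=O(L^3)$, so $t=O(L^3)$.

We claim that $\log|T_i|=O(L^4)$. For alternating groups this follows from the bound on $|G|_2$. The same is true for groups of Lie type in characteristic $2$, since they satisfy $|T_i|\le|T_i|_2^3$. The sporadic groups have bounded order. Let $T_i$ be of Lie type, with rank $\ell$, over a field of odd order $u$. By Feit and Tits~\cite{FT}, if such a group is a section of $\GL(3m,2)$, then it has a nontrivial projective representation of degree at most $3m$ over $\overline{\F}_2$. By Landazuri and Seitz~\cite{LS}, this degree is at least $u^{c\ell}$ for an absolute constant $c>0$. Hence $\log|T_i|=O(\ell^2\log u)=O(L^2)$, and the claim holds. Each $T_i$ is generated by two elements, so $|G:S|\le t!\prod_i|T_i|^2$ and $\log|G:S|=O(L^7)$.

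Let $y=\lceil m^{1/5}\rceil$, and let $X$ be a Hall subgroup of $S$ for the primes greater than $y$. Then $\log|S:X|=O(m^{4/5})$ by Lemma~\ref{sylow}. By Lemma~\ref{soluble}, $G$ has an abelian subgroup $B$ with $\log|G:B|=O(m^{4/5}L^2)=O(m^{5/6})$. The Chermak--Delgado theorem \cite[Theorem 1.41]{Isaacs} provides a characteristic abelian subgroup of $G$ of index at most $|G:B|^2$. Let $A$ be its Hall $\{2,3,5\}'$-subgroup, and apply Lemma~\ref{sylow} for $r=2,3,5$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secMain}

We use the following facts freely. On an irreducible $\F_2$-module of dimension $e$, an abelian group of odd order induces a subgroup of $\F_{2^e}^\times$, and $e$ is the multiplicative order of $2$ modulo the order of this subgroup. Consequently, an abelian group of odd order that is faithful on $\F_2^d$, $d\ge1$, has order less than $2^d$.

Our criterion for $\cO$ to be elementary rests on the classical count of points on a Fermat curve.

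\begin{lemma}\label{scalars}
Let $B\le G$, and let $W$ be a $B$-invariant subspace with $\dim W>2m$. Suppose that $W$ is a $3$-dimensional vector space over a field $F$, and that $B$ acts faithfully on $W$ by scalars from $F$. If $|B|\ge4|F|^{3/4}$, then $W=V$ and every element of $\cO$ is an $F$-subspace. In particular, $\cO$ is elementary and $B$ fixes each of its elements.
\end{lemma}

\begin{proof}
Let $Q=|F|$ and $d=|F^\times:B|$. Then $Q>256$ and $d<Q^{1/4}/4$. The number of pairs $(a,b)\in B^2$ with $1+a+b=0$ is
\[
\frac1{d^2}\sum_{\chi,\psi}\ \sum_{a\ne0,1}\chi(a)\psi(1+a),
\]
where $\chi$ and $\psi$ run over the characters of $F^\times/B$. The inner sum is $Q-2$ if both characters are trivial. Otherwise it is a Jacobi sum, of absolute value at most $\sqrt Q$ \cite[Chapter 5]{LN}. So there are at least $(Q-2)/d^2-\sqrt Q>6\sqrt Q$ pairs. Each of $a$, $b$ and $a/b$ determines the pair, and fewer than $2\sqrt Q$ elements of $F$ lie in proper subfields. Hence we can choose the pair so that each of $a$, $b$ and $a/b$ generates the field $F$.

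Let $U\in\cO$. There is a nonzero vector $v\in U\cap W$, and $v+v^a+v^b=0$. So $U$, $U^a$ and $U^b$ are not all distinct, and $U$ is fixed by $a$, $b$ or $a/b$. Therefore $U\cap W$ is a nonzero $F$-subspace. Any three of these subspaces are independent, so they form an arc of $q+2$ points in $\PG(2,Q)$. Thus $Q\ge q$ and $W=V$.
\end{proof}

\begin{lemma}\label{structure}
Let $B$ be an abelian automorphism group of $\cO$, of order coprime to $30$, such that $B_U$ is fixed-point-free for every $U\in\cO$. Write $B=Y\times Z$, where $Y$ is the Hall subgroup for the primes dividing $q+2$.
\begin{enumerate}[{\rm (i)}]
\item $Y$ is semiregular on $\cO$, and $Z$ is cyclic and fixed-point-free, of order dividing $q-1$.
\item If $e$ is the order of $2$ modulo $|Z|$, then $e$ divides $m$ and $|Y|\le\min\{q^{4/5},2^{6m/e}\}$.
\item $|B|\le64q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each $B_U$ is semiregular on the nonzero vectors of $U$, so it is cyclic of order dividing $q-1$. As $\gcd(q+2,q-1)$ divides $3$, we have $Y_U=1$. Each Sylow subgroup of $Z$ has order coprime to $q+2$, and so lies in some $B_U$. This proves (i).

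(ii) By (i), $e$ divides $m$, and $|Y|$ divides $2^{m-1}+1$. If $m\le3$ then $Y=1$, so let $m\ge4$. Suppose that $Y$ induces a group of order $y>1$ on an irreducible $Y$-submodule of $V$. Since $2^{m-1}\equiv-1\pmod y$, the submodule has even dimension $2j$, where $y$ divides $2^j+1$ and $m-1$ is an odd multiple of $j$. As $y$ is coprime to $30$, we have $j\ge4$ and $y\le 2^j+1\le17^{j/4}$. Moreover, $2j=2m-2$ or $2j\le2m/3$.

There is a $Y$-submodule $W$ with $m<\dim W\le3m/2$. Indeed, if some irreducible submodule has dimension $2m-2$, take a complement to it. Otherwise, adding irreducible summands one at a time gives a submodule of dimension in $(m,5m/3]$, and we take the smaller of this submodule and a complement. By Lemma~\ref{basic}(iii), $Y$ is faithful on $W$. Hence $|Y|\le17^{3m/16}<q^{4/5}$.

Next consider an irreducible $B$-submodule of $V$. Let $Y$ induce a group of order $y$ on it, and let $e'$ be the order of $2$ modulo $y$. Then $e'$ divides $2m-2$, so $\gcd(e,e')\le2$. As $Z$ is faithful on the submodule, its dimension is $\operatorname{lcm}(e,e')\ge(e/2)\log y$. Summing over a decomposition of $V$ gives $3m\ge(e/2)\log|Y|$.

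(iii) Since $1\le e\le m$, we have $\log|B|\le e+\min\{m,6m/e\}\le m+6$.
\end{proof}

We now fix some notation for this section and the next. Let $G$ have no short orbit, and let $A$ be as in Proposition~\ref{jordan}. Then
\begin{equation}\label{four}
|\Fix(A_U)|\ge4\quad\text{for every }U\in\cO .
\end{equation}
Indeed, if $A$ moves $U$, then $A_U$ fixes each element of $U^A$, and $|U^A|\ge 7$. If $A$ fixes $U$, then it fixes each element of $U^G$.

Let $P$ be maximal among the subgroups of $A$ that fix a nonzero vector and at least four elements of $\cO$; possibly $P=1$. Let $q'=2^{m'}$ be the order of the pseudo-hyperoval $\cO_P$. If $g\in A\setminus P$ fixes an element of $\Fix(P)$, then by \eqref{four} and maximality, $g$ fixes no nonzero vector of $C_V(P)$. So $A/P$ is faithful on $C_V(P)$, and Lemma~\ref{structure} applies to its action on $\cO_P$. In particular,
\begin{equation}\label{index}
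|A:P|\le64q' .
\end{equation}

\begin{lemma}\label{planar}
If $P\ne1$ and $|A|\ge2^{12}q^{5/6}$, then $|P|<q^{2/3}$ and $G$ preserves a subspace of dimension $m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(iii), $b=m/3-m'$ is nonnegative. Let $U\in\Fix(P)$ and write $U=C_U(P)\oplus T$, where $T=[U,P]$ has dimension $m-m'$. By Lemma~\ref{basic}(ii) and (iii), $P$ is faithful on every submodule of $T$ of dimension greater than $b$. Let $T_1$ be an irreducible submodule of $T$ of largest dimension, say $d$, and let $T_2$ be a $P$-invariant complement to $T_1$ in $T$.

If $d\le b$, then $T$ has a submodule of dimension in $(b,2b]$, so $\log|P|\le2b$. If $b<d<2m/3$, then $P$ is faithful on both $T_1$ and $T_2$, so $\log|P|\le(m-m')/2$. In either case \eqref{index} gives $|A|\le64q^{2/3}$, a contradiction.

So $d\ge2m/3$. The three copies of $T_1$ in $V\cong U^3$ span a $3$-dimensional space over $\F_{2^d}$, on which $P$ acts faithfully by scalars. This is a proper subspace of $V$, because $d\le m-m'$. If $d>2m/3$, then Lemma~\ref{scalars} gives $|P|<4(q/q')^{3/4}$. Then $|A|<2^8q^{3/4}(q')^{1/4}\le2^8q^{5/6}$, again a contradiction.

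Hence $d=2m/3$, $|P|<q^{2/3}$ and $\dim T_2=b$. Let $P_0$ be the kernel of $P$ on $T_2$. Then $|A:P_0|\le64q'2^b=64q^{1/3}$, and all nontrivial elements of $P_0$ have the same fixed space $X$, of dimension $m$. For $g\in G$, the subgroup $P_0\cap P_0^g$ has index at most $2^{12}q^{2/3}$ in $A$, and so is nontrivial. Therefore $X^g=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A short orbit spans a subspace of dimension $m$ or $2m$, or is a triangle. So $G$ has none, and for large $q$ we have $|G:A|\le q^{\varepsilon/2}$. If $|A|<q^{\theta+\varepsilon/2}$, then $|G|<q^{\theta+\varepsilon}$ and both assertions hold. Assume therefore that $|A|\ge q^{\theta+\varepsilon/2}$.

We show below that $A$ has a cyclic fixed-point-free Hall subgroup $Z$ of bounded index, with $|Z|$ dividing $q-1$. This suffices. Indeed, then $|Z|\ge4q^{3/4}$ for large $q$, so $2$ has order $m$ modulo $|Z|$, and $V$ is a sum of three irreducible $Z$-modules of dimension $m$. As $Z$ is normal in $G$, the homogeneous components are permuted by $G$. If there were two, then $G$ would preserve the one of dimension $m$, and if there were three, then $G$ would preserve a triangle. So $V$ is homogeneous. By Lemma~\ref{scalars}, $\cO$ is elementary and $Z$ acts trivially on it. The $G$-orbits then have length at most $|G:Z|=O(q^{\varepsilon/2})$.

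\smallskip\noindent{\em The case $\theta=5/6$.}
By Lemma~\ref{planar} we have $P=1$, so $A=Y\times Z$ as in Lemma~\ref{structure}. From $|Y|\le q^{4/5}$ we get $|Z|\ge q^{1/30}$. Hence $e\ge m/30$ and $|Y|\le2^{180}$, as required.

\smallskip\noindent{\em The case where $G$ is irreducible.}
Let $R\ne1$ be a Sylow $r$-subgroup of $A$. As $R$ is normal in $G$, we have $C_V(R)=0$, so $r$ divides $q^3-1$. Now $q^3-1\equiv-9\pmod{q+2}$ and $r\ne3$, so $r$ does not divide $q+2$. Thus $\Fix(R)$ is nonempty. Being $G$-invariant, it has at least four elements.

Let $W_1,\dots,W_h$ be the homogeneous components of $V$ as an $R$-module. By Clifford's theorem each has dimension $3m/h$, and $h\ne3$ because $G$ preserves no triangle. By Lemma~\ref{basic}(ii), each $U\in\Fix(R)$ is the direct sum of the spaces $U\cap W_i$, and these have dimension $m/h$.

Suppose that $h\ge4$. Any three of the spaces $U\cap W_1$ span $W_1$, so for $U\in\Fix(R)$ we have
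\[
|A:A_U|\le|\Fix(R)|\le q^{1/4}+2 .
\]
The group $A_U$ preserves every $U\cap W_i$. By \eqref{four} and Lemma~\ref{basic}, it is faithful on the sum of $\lfloor h/3\rfloor+1$ of them, and this sum has dimension at most $m/2$. Hence $|A|\le(q^{1/4}+2)q^{1/2}$, which is false for large $q$.

So $h\le2$, and $R$ is faithful on each $W_i$ by Lemma~\ref{basic}(iii). As the $W_i$ are homogeneous, $R$ is cyclic and fixed-point-free. Since $R$ fixes an element of $\cO$, its order divides $q-1$. This holds for every $R$, so we may take $Z=A$.
\end{proof}

\section{Proof of Theorem~\ref{few}}\label{secFew}

Let $G$ have $k$ orbits on $\cO$, none of them short, and keep the notation $A$, $P$, $q'$ and $m'$. We may assume that $m\ge64^k$ and that $m$ exceeds any given absolute constant. Put $N=k|G:A|$, so that $\log N=O(m^{5/6})$. Since $A$ is normal in $G$, it has at most $N$ orbits on $\cO$, and these have at most $k$ different lengths. The same holds for its orbits on $\cO_P$, which we identify with $\Fix(P)$.

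First we check that $m'\ge m/4$. This is clear if $P=1$. Otherwise, since $|A|\ge q/N$, Lemma~\ref{planar} gives $|P|<q^{2/3}$. Then $64q'\ge q^{1/3}/N$ by \eqref{index}, and the claim follows for large $m$.

Write $A/P=Y\times Z$ as in Lemma~\ref{structure}, applied to $\cO_P$. We have $|Y||Z|\ge q'/N$ and $|Y|\le(q')^{4/5}$, so $|Z|\ge(q')^{1/6}$ for large $m$. Hence $e\ge m'/6$ and $|Y|\le2^{36}$. Put $M=|Y|N$, so that $\log M=O(m^{5/6})$.

By Lemma~\ref{structure}(i), the different lengths of the $A$-orbits on $\cO_P$ have the form
\[
|Y|z_1>|Y|z_2>\dots>|Y|z_s,
\]
where $s\le k$ and each $z_i$ divides $q'-1$. Define
\[
d_i=\frac{q'-1}{z_i},\qquad D_i=d_1\cdots d_i,\qquad g_i=\gcd(z_1,\dots,z_i).
\]
Then $g_i=(q'-1)/\operatorname{lcm}(d_1,\dots,d_i)\ge(q'-1)/D_i$. Also $D_1\le M$, because $|Y|z_1\ge q'/N$.

Let $\rho_i$ be the number of elements of $\cO_P$ lying in orbits of length less than $|Y|z_i$. All the other orbits have length divisible by $g_i$, so
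\[
\rho_i\equiv q'+2\equiv3\pmod{g_i}.
\]
However, $\rho_i\ne3$. For if $\rho_i=3$, then the three elements counted are fixed by $A$, as $|A|$ is coprime to $6$. By \eqref{four}, $A$ then fixes at least four elements, and all of them are counted by $\rho_i$.

Suppose that $g_i>3$. Then $\rho_i>g_i$, so $i<s$ and $|Y|z_{i+1}\ge g_i/N$. This gives $d_{i+1}\le MD_i$, that is,
\[
MD_{i+1}\le(MD_i)^2 .
\]
Since $\rho_s=0$, there is a least $i\le s$ with $g_i\le3$. For this $i$, induction gives $MD_i\le M^{2^i}$, and so
\[
q'-1\le3D_i\le3M^{2^k}.
\]
Taking logarithms, we find that $m\le4m'=O(2^km^{5/6})$. Hence $m=O(64^k)$, and Theorem~\ref{few} is proved. \qed

\begin{remark}\label{one}
For $k=1$, the primitive prime divisor used in~\cite{BGPP} can be combined directly with Lemma~\ref{basic}. If $m>4$, then by Zsigmondy's theorem there is a prime $r$ modulo which $2$ has order $2m-2$. It divides $q+2$, so a transitive group contains an element $g$ of order $r$. As $2(2m-2)>3m$, the element $g$ has exactly one nontrivial irreducible summand on $V$. Thus $\dim C_V(g)=m+2$, contrary to Lemma~\ref{basic}(iii). So $m\le4$, and \cite[Proposition 1.2]{BGPP} gives the three examples named in the introduction.
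\end{remark}

\section{Proof of Corollary~\ref{gq}}\label{secCor}

By \cite{DT} and \cite[Sections 2 and 5]{BGPP}, the regular normal subgroup can be identified with $V$, where $q=s+1$, in such a way that the points of $\cQ$ are the vectors and the lines are the cosets of the elements of a pseudo-hyperoval $\cO$. Moreover, $H=V\rtimes G$, where the point stabiliser $G$ is an automorphism group of $\cO$. The cosets of one element of $\cO$ form a spread, and these spreads are the $V$-orbits on lines. So $G$ has $k$ orbits on $\cO$, and (i) follows from Theorem~\ref{few}.

In (ii), point-primitivity means that $G$ is irreducible. If $G$ preserved a triangle $\{V_1,V_2,V_3\}$, then $H$ would preserve the product decomposition $V=V_1\times V_2\times V_3$, and so would lie in $S_q\wr S_3$. Hence Theorem~\ref{main} applies with $\theta=3/4$. Finally, if $\cO$ is obtained from a hyperoval $\mathcal H$ by field reduction, then $\cQ\cong T_2^*(\mathcal H)$ by \cite[Corollary 3.2]{BGPP}. \qed

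\end{document}
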